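\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Karcher mean without a first moment]{Existence and uniqueness of the Karcher mean without a first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Karcher equation of a random positive operator has exactly one solution as soon as its left-hand side is defined, as a weak operator integral, on some nonempty open set. This happens precisely when $|\log A|$ is weakly integrable. Neither a moment of the Thompson metric nor a norm separable range is required, so both hypotheses of the $L^1$-theorem of Lim and P\'alfia are removed. The result is sharp: if the integral is only known to exist at one point, there may be no solution, or a continuum of solutions. The same ODE method extends the $L^1$-Karcher mean from $C^*$-algebras to all unital JB-algebras and all Banach-Finsler Cartan-Hadamard manifolds. On these spaces the inductive means of every sequence whose empirical measures converge in the Wasserstein distance tend to the Karcher mean of the limit. For random operators without norm separable range we obtain an ergodic theorem in the strong operator topology.
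\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\HH$ is a complex Hilbert space, $\Sa$ is the Banach space of bounded self-adjoint operators on $\HH$, and $\PP\subset\Sa$ is the open cone of positive invertible operators. For $X,A\in\PP$ and $t\in[0,1]$ put
\begin{gather*}
d_\infty(X,A):=\|\log(X^{-1/2}AX^{-1/2})\|,\qquad
X\#_tA:=X^{1/2}(X^{-1/2}AX^{-1/2})^tX^{1/2},\\
\log_XA:=X^{1/2}\log(X^{-1/2}AX^{-1/2})X^{1/2}.
\end{gather*}
These are the Thompson metric, the weighted geometric mean and the relative operator entropy. If $A$ is a $\PP$-valued function on a probability space $(\Omega,\mu)$, its \emph{Karcher equation} is
\begin{equation}\label{eq:Karcher}
\int_\Omega\log_XA\,d\mu=0,\qquad X\in\PP.
\end{equation}
In finite dimensions it describes the Riemannian center of mass \cite{karcher,sturm}. In infinite dimensions Lawson and Lim \cite{LL14} proved unique solvability when $A$ takes finitely many values, and P\'alfia \cite{palfia} treated Borel measures with bounded support. Lim and P\'alfia \cite{LP17} then proved it for $L^1$-measures, that is, when $A$ has essentially norm separable range and
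\begin{equation}\label{eq:L1}
\int_\Omega d_\infty(I,A)\,d\mu<\infty .
\end{equation}
They also constructed an exponentially contracting flow whose rest point is the solution. Lawson \cite{lawson} gave another proof of uniqueness and covered all unital $C^*$-algebras, an extension which he notes was obtained by Lim and P\'alfia as well. Sturm's law of large numbers for the $L^1$-mean was proved in \cite{LP20}, and a further approach to finitely supported measures is indicated in \cite{KMP}. As far as we know, the $L^1$-class is the largest one for which \eqref{eq:Karcher} has been solved.

Here we solve \eqref{eq:Karcher} whenever it makes sense as an equation on an open set. We read the integral in the weak operator sense, and show in Theorem~\ref{T:domain} that it exists for all $X$ in some nonempty open set if and only if
\begin{equation}\label{eq:weak}
\int_\Omega\ip{|\log A|\xi}{\xi}\,d\mu<\infty\qquad\text{for all }\xi\in\HH.
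\end{equation}
Our main result, Theorem~\ref{T:main}, states that under \eqref{eq:weak} there is exactly one solution $\Lambda(A)$, that
\begin{equation}\label{eq:residual}
d_\infty(X,\Lambda(A))\leq\left\|\int_\Omega\log(X^{-1/2}AX^{-1/2})\,d\mu\right\|\qquad\text{for all }X\in\PP,
\end{equation}
and that monotonicity, contractivity and the contracting flow all persist. In infinite dimensions \eqref{eq:weak} allows $d_\infty(I,A)$ to have arbitrarily heavy tails. The open set cannot be replaced by a single point; equivalently, the modulus in \eqref{eq:weak} cannot be moved outside the inner product. By Theorem~\ref{T:sharp} both existence and uniqueness then fail, even if a prescribed sublinear moment of $d_\infty(I,A)$ is finite.

We also enlarge the class of spaces. Theorem~\ref{T:manifold} and Proposition~\ref{P:examples} give existence, uniqueness and Wasserstein contractivity of the $L^1$-Karcher mean on the cone of any unital JB-algebra and on any Cartan-Hadamard manifold in the Banach-Finsler sense of Neeb \cite{neeb}. On these spaces we prove a law of large numbers which involves no randomness (Theorem~\ref{T:pathwise}): the inductive means $s_n=s_{n-1}\#_{1/n}a_n$ converge to $\Lambda(\mu)$ whenever $\frac1n\sum_{i\le n}\delta_{a_i}\to\mu$ in the $L^1$-Wasserstein distance. On $\PP$ this contains the i.i.d.\ and periodic cases of \cite{LP20}, and it covers every integrable stationary ergodic sequence. For ergodic rotations of compact groups and $\mathrm{CAT}(0)$ targets such a theorem is due to Antezana, Ghiglioni and Stojanoff \cite{AGS}.

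The proofs in \cite{lawson,LP17} approximate $\mu$ by finitely supported measures in the Wasserstein distance, which is impossible outside the $L^1$-class. We reverse the order of \cite{LP17}: the flow is constructed first, by Martin's method for dissipative vector fields \cite{martin}, and the mean is obtained as its fixed point. In particular the finitely supported case is not used. The link between order preservation and Thompson contraction of flows is known, see \cite{GQ,volkmann}. The difficulty in our setting is that $d_\infty$ is attained in general only at singular states, and these do not commute with weak integrals. Lemma~\ref{L:euler} overcomes this by an estimate which is uniform over vector states.

Section 2 fixes notation and Section 3 treats dissipative vector fields. Section 4 determines when the Karcher equation is defined, Section 5 proves the main theorem, and Section 6 contains the counterexamples. Manifolds are the subject of Section 7 and laws of large numbers that of Section 8.

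\section{Preliminaries}
For $c\geq1$ let $\PP_c:=\{X:c^{-1}I\leq X\leq cI\}$. For a vector $\xi\neq0$ let $P_\xi$ be the orthogonal projection onto $\mathbb{C}\xi$. Recall that $d_\infty(X,Y)\leq r$ if and only if $e^{-r}Y\leq X\leq e^rY$. The metric $d_\infty$ is complete, and on each $\PP_c$ it is bi-Lipschitz equivalent to the norm distance \cite{thompson}. Operator monotonicity of the logarithm gives
\begin{equation}\label{eq:EMI}
\|\log X-\log Y\|\leq d_\infty(X,Y).
\end{equation}

\begin{definition}[Weak integral]
Let $(\Omega,\mu)$ be a complete probability space. A map $T:\Omega\to\mathcal{B}(\HH)$ is \emph{measurable} if for each $\xi\in\HH$ the function $T(\cdot)\xi$ is an almost everywhere limit of simple functions. A \emph{random operator} is a measurable map into $\PP$. A measurable $T:\Omega\to\Sa$ is \emph{weakly integrable} if $\ip{T\xi}{\xi}\in L^1(\mu)$ for all $\xi$. By polarization and the closed graph theorem there is then a unique $\int T\,d\mu\in\Sa$ with quadratic form $\xi\mapsto\int\ip{T\xi}{\xi}\,d\mu$.
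\end{definition}

Sums, products and pointwise strong limits of sequences of measurable maps are measurable. By polynomial approximation, $f(A)$ is measurable for every random operator $A$ and every continuous real $f$ on $(0,\infty)$, and hence so is $\log_XA$. For separable $\HH$, measurability just means that all matrix coefficients are measurable. For arbitrary $\HH$, a Borel probability measure concentrated on a separable subset of $\PP$ makes the identity map a random operator. Weak and Bochner integrals agree when the latter exist, so our setting includes that of \cite{LP17}. We call $X$ a \emph{solution} of \eqref{eq:Karcher} if $\log_XA$ is weakly integrable with integral $0$.

\begin{proposition}[Kubo-Ando \cite{KA}]\label{P:KA}
Let $f:(0,\infty)\to(0,\infty)$ be operator monotone. Then $X\sigma_fA:=X^{1/2}f(X^{-1/2}AX^{-1/2})X^{1/2}$ is jointly concave and increasing in each variable. Moreover $C^*(X\sigma_fA)C\leq(C^*XC)\sigma_f(C^*AC)$ if $C$ is an isometry into $\HH$, and the two sides are equal if $C$ is any invertible operator.
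\end{proposition}

\begin{lemma}\label{L:log}
Let $X,Y,A\in\PP$.
\begin{itemize}
\item[(i)] $\log_XA$ is concave in $X$ and increasing in $A$.
\item[(ii)] $\log_{e^rX}(e^sA)=e^r(\log_XA+(s-r)X)$ for $r,s\in\mathbb{R}$, and $\log_{X^{-1}}A^{-1}=-X^{-1}(\log_XA)X^{-1}$.
\item[(iii)] $C^*(\log_XA)C\leq\log_{C^*XC}(C^*AC)$ for isometries $C$, and the two sides are equal for invertible $C$.
\item[(iv)] If $X\leq Y$ and $\rho$ is a state with $\rho(X)=\rho(Y)$, then $\rho(\log_XA)\leq\rho(\log_YA)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (ii) is immediate from the definition. For the rest, apply Proposition~\ref{P:KA} to $f(x)=x^t$ and use the norm limit $\log_XA=\lim_{t\to0+}(X\#_tA-X)/t$.
\end{proof}

\section{ODE flows of dissipative vector fields}
By a \emph{complete metric manifold} we mean a $C^1$ Banach manifold $M$ without boundary, together with a complete metric $d$ which induces its topology and for which the charts are locally bi-Lipschitz. An example is $(\PP,d_\infty)$. For $u\in T_xM$ and $v\in T_yM$ we define, in charts around $x$ and $y$,
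\begin{align*}
d^\circ(x,y;u,v)&:=\limsup_{x'\to x,\ y'\to y,\ t\to0+}\frac{d(x'+tu,y'+tv)-d(x',y')}{t},\\
|u|_x&:=\limsup_{x'\to x,\ t\to0+}\frac{d(x'+tu,x')}{t}.
\end{align*}
A change of chart moves $x'+tu$ by $o(t)$, so these numbers are well defined. The first is Clarke's derivative of the locally Lipschitz function $d$, hence it is sublinear and continuous in $(u,v)$ \cite[Proposition 2.1.1]{clarke}. Clearly $|-u|_x=|u|_x$ and $d^\circ(x,y;u,v)\leq|u|_x+|v|_y$, and $|u|_x\leq K\|u\|$ in a $K$-bi-Lipschitz chart. On $\PP$ we have $|U|_X=\|X^{-1/2}UX^{-1/2}\|$. For $C^1$ curves $\gamma,\eta$ the upper right Dini derivative satisfies
\begin{equation}\label{eq:dini}
D^+d(\gamma,\eta)\leq d^\circ(\gamma,\eta;\dot\gamma,\dot\eta).
\end{equation}

\begin{definition}
A vector field $V$ on $M$ is \emph{dissipative} if it is continuous and $d^\circ(x,y;V(x),V(y))\leq-d(x,y)$ for all $x,y\in M$.
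\end{definition}

The following is a manifold version of a theorem of Martin \cite{martin}.

\begin{theorem}\label{T:flow}
Let $V$ be a dissipative vector field on a complete metric manifold. For each $x$ the problem $\dot\gamma=V(\gamma)$, $\gamma(0)=x$ has a unique $C^1$ solution $\gamma(t)=S(t)x$ on $[0,\infty)$, and
\[
d(S(t)x,S(t)y)\leq e^{-t}d(x,y).
\]
The field $V$ has exactly one zero $p$, and $d(x,p)\leq|V(x)|_x$ for all $x$.
\end{theorem}
\begin{proof}
Let $\gamma_1,\gamma_2$ be $C^1$ curves with $|\dot\gamma_i-V(\gamma_i)|_{\gamma_i}\leq\epsilon_i$. By \eqref{eq:dini} and sublinearity, $f:=d(\gamma_1,\gamma_2)$ satisfies $D^+f\leq-f+\epsilon_1+\epsilon_2$, so
\begin{equation}\label{eq:gronwall}
f(t)\leq e^{-t}f(0)+\epsilon_1+\epsilon_2 .
\end{equation}
This gives uniqueness of solutions and the contraction estimate.

For local existence, take a bi-Lipschitz chart onto an open ball of radius $2r$ centered at $x$, on which $\|V\|\leq N$. A locally Lipschitz partition of unity provides locally Lipschitz fields $V_k$ on the ball with $\|V_k-V\|\leq1/k$, see \cite{LY}. Their integral curves from $x$ have speed at most $N+1$, so they exist on $[0,r/(N+1)]$ and stay in the closed ball of radius $r$. By \eqref{eq:gronwall} they converge uniformly. By dominated convergence the limit satisfies $\gamma(t)=x+\int_0^tV(\gamma(s))\,ds$.

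If $\gamma$ is a solution on $[0,T)$ with $T<\infty$, then $d(\gamma(t+h),\gamma(t))\leq d(\gamma(h),\gamma(0))$. Thus $\gamma$ is uniformly continuous, has a limit at $T$, and can be continued. Hence solutions are global.

The strict contraction $S(1)$ has a unique fixed point $p$. Each $S(t)p$ is fixed by $S(1)$ too, so $S(t)p=p$ and $V(p)=0$. Finally
\[
0=d^\circ(x,p;0,0)\leq d^\circ(x,p;V(x),V(p))+|V(x)|_x\leq-d(x,p)+|V(x)|_x,
\]
which also shows that there is no other zero.
\end{proof}

\section{The domain of the Karcher equation}
We first compare $\log_XA$ with $|\log A|$ in both directions, with constants independent of $A$.

\begin{lemma}\label{L:upper}
Let $X\in\PP_c$, $A\in\PP$ and $G:=I+|\log A|$. Then
\[
\pm\log_XA\leq X^{1/2}|\log(X^{-1/2}AX^{-1/2})|X^{1/2}\leq c(G+XGX).
\]
\end{lemma}
\begin{proof}
The first inequality is clear. The function $\ell(x):=\log(1+x)$ is operator monotone, with $\ell(x)\leq1+|\log x|$ and $|\log x|\leq\ell(x)+\ell(1/x)$. Hence the middle term is at most $X\sigma_\ell A+X(X^{-1}\sigma_\ell A^{-1})X$. By Proposition~\ref{P:KA},
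\[
X^{\pm1}\sigma_\ell A^{\pm1}\leq(cI)\sigma_\ell A^{\pm1}=c\,\ell(A^{\pm1}/c)\leq cG.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:lower}
Let $A\in\PP$, let $\xi$ be a unit vector, and put $h(s):=\ip{(\log_{I+sP_\xi}A)\xi}{\xi}$. Then for every $s>0$
\[
\ip{|\log A|\xi}{\xi}\leq3|h(0)|+\frac2s\,(h(0)-h(s)).
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the spectral measure of $A$ in the state $\xi$, so that $m:=h(0)=\int\log a\,d\nu(a)$. We differentiate $\log_XA=X\log(X^{-1}A)$ at $X=I$ in the direction $P_\xi$, using $D\log(A)[W]=\int_0^\infty(\lambda+A)^{-1}W(\lambda+A)^{-1}d\lambda$. This gives
\begin{align*}
m-h'(0)&=\int_0^\infty\ip{(\lambda+A)^{-1}\xi}{\xi}\ip{A(\lambda+A)^{-1}\xi}{\xi}\,d\lambda\\
&=\iint b\,\frac{\log a-\log b}{a-b}\,d\nu(a)d\nu(b),
\end{align*}
where the quotient means $1/a$ on the diagonal. By symmetry the factor $b$ may be replaced by $(a+b)/2$, which is at least $|a-b|/2$. Jensen's inequality then yields
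\[
2(m-h'(0))\geq\iint|\log a-\log b|\,d\nu\,d\nu\geq\int|\log a-m|\,d\nu\geq\ip{|\log A|\xi}{\xi}-|m|.
\]
Since $h$ is concave by Lemma~\ref{L:log}(i), we have $-h'(0)\leq(h(0)-h(s))/s$, and the claim follows.
\end{proof}

\begin{theorem}\label{T:domain}
For a random operator $A$ the following are equivalent:
\begin{itemize}
\item[(a)] $|\log A|$ is weakly integrable;
\item[(b)] $\log_XA$ is weakly integrable for every $X\in\PP$;
\item[(c)] $\log_XA$ is weakly integrable for every $X$ in a nonempty open subset of $\PP$.
\end{itemize}
In this case $\phi_A(X):=\int\log_XA\,d\mu$ is bounded and norm Lipschitz on each $\PP_c$.
\end{theorem}
\begin{proof}
Lemma~\ref{L:upper} shows that (a) implies (b), and also that (a) passes from $A$ to $X^{-1/2}AX^{-1/2}$ for any $X\in\PP$. Trivially (b) implies (c). Assume (c), take $X_0$ in the open set, and put $B:=X_0^{-1/2}AX_0^{-1/2}$. By Lemma~\ref{L:log}(iii), $\log_XB$ is weakly integrable for all $X$ near $I$. Lemma~\ref{L:lower} with a small $s$ gives (a) for $B$, and therefore for $A$.

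By Lemma~\ref{L:upper}, $\|\phi_A\|\leq N_c:=2c^3\|I+\int|\log A|\,d\mu\|$ on $\PP_c$. For a unit vector $\xi$ the function $X\mapsto\ip{\phi_A(X)\xi}{\xi}$ is concave, and its modulus is at most $N_{2c}$ on $\PP_{2c}$. This set contains the norm $\frac1{2c}$-neighborhood of $\PP_c$, so the function is $4cN_{2c}$-Lipschitz on $\PP_c$. Now take the supremum over $\xi$.
\end{proof}

\begin{definition}
A random operator satisfying (a)--(c) is called \emph{log-integrable}.
\end{definition}

\begin{remark}\label{R:examples}
Condition \eqref{eq:L1} implies log-integrability, and the converse holds if $\dim\HH<\infty$. Otherwise let $E_n$ be nonzero projections, commuting or not, with $\sum_nE_n$ bounded. Give $n\in\mathbb{N}$ the probability $p_n>0$ and put $A(n):=\exp(E_n/p_n)$. Then $\int|\log A|\,d\mu=\sum_nE_n$, whereas $\int d_\infty(I,A)\,d\mu=\infty$. Given any nonnegative $\psi$ tending to infinity, we can even arrange $\int\psi(d_\infty(I,A))\,d\mu=\infty$, by splitting each mass $2^{-k}$ into sufficiently many equal atoms.

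Separability is a real restriction too. If $\epsilon_1,\epsilon_2,\ldots$ are independent uniform signs, then $\exp(\mathrm{diag}(\epsilon_1,\epsilon_2,\ldots))$ is a bounded random operator on $\ell^2$ which lies in any given norm separable set with probability zero.
\end{remark}

\section{Existence and uniqueness of $\Lambda$}
In this section $A$ is log-integrable and $\phi:=\phi_A$. The key point is that an Euler step for $\phi$ preserves the order up to a quadratic error.

\begin{lemma}\label{L:euler}
For each $c\geq1$ there is a constant $C$ such that, for all $X\leq Y$ in $\PP_c$ and all $t\geq0$,
\[
X+t\phi(X)\leq Y+t\phi(Y)+Ct^2I.
\]
\end{lemma}
\begin{proof}
Let $L$ be a Lipschitz constant of $\phi$ on $\PP_{2c}$. Fix a unit vector $\xi$ and put
\[
D:=Y-X,\qquad\delta:=\ip{D\xi}{\xi},\qquad Y':=X+(I-P_\xi)D(I-P_\xi).
\]
Then $Y'\in\PP_{2c}$, $X\leq Y'$ and $\ip{Y'\xi}{\xi}=\ip{X\xi}{\xi}$. We may integrate Lemma~\ref{L:log}(iv) for the vector state given by $\xi$, and obtain $\ip{\phi(X)\xi}{\xi}\leq\ip{\phi(Y')\xi}{\xi}$. As $0\leq D\leq cI$,
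\[
\|Y-Y'\|=\|P_\xi D+(I-P_\xi)DP_\xi\|\leq2\|D\xi\|\leq2\sqrt{c\delta}.
\]
Consequently
\[
\ip{(D+t\phi(Y)-t\phi(X))\xi}{\xi}\geq\delta-2tL\sqrt{c\delta}\geq-cL^2t^2.\qedhere
\]
\end{proof}

Let $X,Y\in\PP_c$ and $X\leq e^rY$ with $|r|\leq2\log c$. Applying the lemma to $X$ and $e^rY$ in $\PP_{c^3}$ and using Lemma~\ref{L:log}(ii), we get
\begin{equation}\label{eq:euler}
X+t\phi(X)\leq e^r\big(Y+t\phi(Y)-trY\big)+Ct^2I,
\end{equation}
where $C$ depends only on $c$ and $A$.

\begin{proposition}[Comparison]\label{P:comparison}
Let $X,Y\in\PP$ and $\alpha,\beta\in\mathbb{R}$. If $\phi(X)\geq\alpha X$ and $\phi(Y)\leq\beta Y$, then $X\leq e^{\beta-\alpha}Y$.
\end{proposition}
\begin{proof}
Choose $c$ with $X,Y\in\PP_c$, and let $r$ be the least real number with $X\leq e^rY$. By \eqref{eq:euler},
\[
(1+t\alpha)X\leq\big(e^r(1+t\beta-tr)+cCt^2\big)Y.
\]
For small $t>0$ the minimality of $r$ forces $(1+t\alpha)e^r\leq e^r(1+t\beta-tr)+cCt^2$. Letting $t\to0$ in the resulting bound on $r$ gives $r\leq\beta-\alpha$.
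\end{proof}

\begin{theorem}\label{T:main}
Let $A$ be a random operator such that $\log_XA$ is weakly integrable for all $X$ in a nonempty open subset of $\PP$. Then the Karcher equation \eqref{eq:Karcher} has exactly one solution $\Lambda(A)\in\PP$, and \eqref{eq:residual} holds. Moreover:
\begin{itemize}
\item[(i)] For each initial value $X\in\PP$ the equation $\dot\gamma=\int\log_\gamma A\,d\mu$ has a unique norm $C^1$ solution $S(t)X$ on $[0,\infty)$, and
\[
d_\infty(S(t)X,S(t)Y)\leq e^{-t}d_\infty(X,Y).
\]
\item[(ii)] If $B$ is log-integrable and $A\leq e^gB$ with a real $g\in L^1(\mu)$, then $\Lambda(A)\leq e^{\int g\,d\mu}\Lambda(B)$. In particular $\Lambda$ is monotone, and $d_\infty(A,B)\leq g$ implies $d_\infty(\Lambda(A),\Lambda(B))\leq\int g\,d\mu$.
\item[(iii)] $\Lambda(A^{-1})=\Lambda(A)^{-1}$, and $\Lambda(C^*AC)=C^*\Lambda(A)C$ for invertible $C$.
\item[(iv)] If $A$ takes values in a weakly closed Jordan subalgebra $\mathcal{N}\subseteq\Sa$ containing $I$, such as the self-adjoint part of a von Neumann algebra, then $\Lambda(A)\in\mathcal{N}$.
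\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{T:domain}, $\phi$ is a continuous vector field on all of $\PP$. Let $X,Y\in\PP_c$, $r:=d_\infty(X,Y)$, $X_t:=X+t\phi(X)$ and $Y_t:=Y+t\phi(Y)$. For small $t$, uniformly in $X$ and $Y$, both $X_t$ and $Y_t$ lie in $\PP_{2c}$. Since $Y_t-trY=(1-tr)Y_t+t^2r\phi(Y)$, inequality \eqref{eq:euler} gives
\[
X_t\leq\big(e^r(1-tr)+O(t^2)\big)Y_t\leq e^{(1-t)r+O(t^2)}Y_t.
\]
The same holds with $X$ and $Y$ exchanged, so
\[
d_\infty(X_t,Y_t)\leq(1-t)d_\infty(X,Y)+O(t^2)
\]
uniformly on $\PP_c\times\PP_c$. As $c$ is arbitrary and $\phi$ is continuous, $\phi$ is dissipative. Theorem~\ref{T:flow} now yields existence, uniqueness, \eqref{eq:residual} and (i).

In (ii), Lemma~\ref{L:log}(i),(ii) give $\log_YA\leq\log_YB+gY$. Thus $\phi(Y)\leq(\int g\,d\mu)Y$ at $Y=\Lambda(B)$, and Proposition~\ref{P:comparison} applies with $X=\Lambda(A)$ and $\alpha=0$. Part (iii) follows from Lemma~\ref{L:log}(ii),(iii) and uniqueness.

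In (iv), $\mathcal{N}$ is stable under continuous functional calculus, under $(X,Y)\mapsto XYX$ and under weak integrals. So $\phi$ restricts to a dissipative field on the complete metric manifold $\PP\cap\mathcal{N}$, and has a zero there.
\end{proof}

\section{Sharpness of the hypothesis}
We now assume only that $\log A$ is weakly integrable, so that the left-hand side of \eqref{eq:Karcher} is defined at $X=I$. The first construction below is modeled on the stochastic incompleteness of rapidly branching trees \cite{woj}.

\begin{theorem}\label{T:sharp}
Let $\HH$ be separable and infinite dimensional, and let $\psi:[0,\infty)\to[0,\infty)$ satisfy $\psi(s)/s\to0$ as $s\to\infty$. There are probability measures $\mu_1,\mu_2$, concentrated on countable subsets of $\PP$, for which $\log A$ is weakly integrable, $\int\psi(d_\infty(I,A))\,d\mu_i(A)<\infty$, and
\begin{itemize}
\item[(i)] the Karcher equation of $\mu_1$ has a continuum of solutions;
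\item[(ii)] the Karcher equation of $\mu_2$ has no solution, although $\sum_A\mu_2(\{A\})\log A$ converges unconditionally in norm.
\end{itemize}
\end{theorem}
\begin{proof}
For orthonormal vectors $\xi,\eta$ let $U_{\xi,\eta}$ be the self-adjoint operator which exchanges them and vanishes on their orthogonal complement.

(i) Take the rooted tree in which each vertex of generation $n\geq0$ has $k_n:=4^{n+5}$ children, and identify its vertices with an orthonormal basis of $\HH$. An $n$-edge is a pair $(v,w)$, where $v$ has generation $n$ and $w$ is a child of $v$. There are $N_n:=k_0\cdots k_n$ of them. Choose $c_n\geq4$ so large that $p_n:=k_n^{-1/2}/c_n$ satisfies $\sum N_np_n\leq1$ and $\sum N_np_n\psi(c_n)<\infty$. For every $n$-edge let $\mu_1$ give mass $p_n/2$ to each of $\exp(\pm c_nU_{v,w})$, and put the remaining mass at $I$.

Let $(x_n)$ be a bounded nondecreasing sequence, and let $X$ be the diagonal operator with entry $e^{x_n}$ on generation $n$. Fix an $n$-edge and write $U=U_{v,w}$, $Z=P_w-P_v$, $c=c_n$ and $u=(x_{n+1}-x_n)/2$. On the span of $v,w$ the operators $U,Z$ are anticommuting involutions and $X=e^{x_n+u}e^{uZ}$. On this span, therefore,
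\[
X^{-1/2}e^{\pm cU}X^{-1/2}=e^{-x_n-u}\big(\cosh c\,e^{-uZ}\pm\sinh c\,U\big)=e^{-x_n-u}e^{\theta W},
\]
where $\theta\geq c$ is given by $\cosh\theta=\cosh c\cosh u$, and
\[
W:=(-\cosh c\sinh u\,Z\pm\sinh c\,U)/\sinh\theta
\]
is an involution. Taking logarithms, we obtain on all of $\HH$
\begin{equation}\label{eq:block}
\log(X^{-1/2}e^{\pm cU}X^{-1/2})=-\log X+g_n(u)(P_v-P_w)\pm h_n(u)U,
\end{equation}
with $g_n(u):=\theta\coth\theta\tanh u-u$ and $h_n(u):=\theta\sinh c/\sinh\theta\in(0,c]$. The function $g_n$ is continuous and $g_n(0)=0$. For $0\leq u\leq1$ we have $\tanh u\geq3u/4$, hence $g_n(u)\geq c_nu/2$, that is, $k_np_ng_n(u)\geq2^{n+4}u$.

Now take any $x_0\in[0,1/2]$ and put $f_{-1}:=0$. Suppose that $0\leq x_n\leq1-2^{-n-1}$ and $0\leq f_{n-1}\leq1$. By the intermediate value theorem there is $u_n\in[0,2^{-n-3}]$ such that $f_n:=p_ng_n(u_n)$ satisfies
\begin{equation}\label{eq:flux}
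k_nf_n=x_n+f_{n-1}.
\end{equation}
Put $x_{n+1}:=x_n+2u_n$. Then $x_{n+1}\leq1-2^{-n-2}$ and $0\leq f_n\leq2/k_n$, so the recursion continues and defines an operator $X\in\PP$.

For $\xi\in\HH$ with coordinates $\xi_v$, summation over all $n$ and all $n$-edges gives
\begin{gather*}
\sum f_n(|\xi_v|^2+|\xi_w|^2)\leq3\|\xi\|^2,\\
\sum p_nc_n|\ip{U_{v,w}\xi}{\xi}|\leq\sum\big(k_n^{-1}|\xi_v|^2+|\xi_w|^2\big)\leq2\|\xi\|^2.
\end{gather*}
By \eqref{eq:block}, $\log(X^{-1/2}AX^{-1/2})$ is weakly $\mu_1$-integrable. In its integral the terms containing $U$ cancel. What remains is diagonal, with entry $-x_n+k_nf_n-f_{n-1}$ on generation $n$, and this vanishes by \eqref{eq:flux}. So each $x_0\in[0,1/2]$ gives a different solution. For $x_0=0$ we get $X=I$, so in particular $\log A$ is weakly integrable.

(ii) Let $(\xi_i)_{i\geq1}$ be dense in the unit sphere, and let $(e_{ij})_{j\geq1}$ be an orthonormal sequence in $\xi_i^\perp$. Put $U_{ij}:=U_{\xi_i,e_{ij}}$ and $b_{ij}:=2^{-i}/j$. Choose $c_{ij}$ so large that $p_{ij}:=b_{ij}/c_{ij}$ satisfies $\sum p_{ij}<1$ and $\sum p_{ij}\psi(c_{ij})<\infty$. Let $\mu_2$ give mass $p_{ij}/2$ to each of $\exp(\pm c_{ij}U_{ij})$, and the remaining mass $q>0$ to a nonscalar $B\in\PP$. For finite $F$ and any signs,
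\[
\Big\|\sum_{j\in F}\pm b_{ij}U_{ij}\Big\|=2^{-i}\Big(\sum_{j\in F}j^{-2}\Big)^{1/2},
\]
which proves the unconditional convergence.

Suppose that $X\in\PP_\kappa$ is a solution. For orthogonal nonzero vectors $u,v$ and $c>0$,
\[
e^{c(P_u-P_v)}=e^{-c}I+(1-e^{-c})(I-P_v)+(e^c-1)P_u .
\]
If $E$ and $E'$ are the projections onto a closed subspace $L$ and onto $X^{-1/2}L$, then $\kappa^{-1}E'\leq X^{-1/2}EX^{-1/2}\leq\kappa E'$. We apply this to each of the three terms, noting that $X^{-1/2}(v^\perp)=(X^{1/2}v)^\perp$ and $X^{-1/2}u\perp X^{1/2}v$. Together with \eqref{eq:EMI} this gives
\[
\big\|\log(X^{-1/2}e^{c(P_u-P_v)}X^{-1/2})-c(P_{X^{-1/2}u}-P_{X^{1/2}v})\big\|\leq\log\kappa.
\]
Fix $i$. We have $U_{ij}=P_{u_j}-P_{v_j}$ with $u_j:=\xi_i+e_{ij}$ and $v_j:=\xi_i-e_{ij}$. Weak integrability at $X$ therefore implies
\begin{equation}\label{eq:harmonic}
\sum_j\frac1j\,\big|\ip{(P_{X^{-1/2}u_j}-P_{X^{1/2}v_j})\eta}{\eta}\big|<\infty\qquad\text{for all }\eta\in\HH.
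\end{equation}
If $\xi_i$ is not an eigenvector of $X$, choose $\eta$ orthogonal to $X^{1/2}\xi_i$ but not to $X^{-1/2}\xi_i$. Since $e_{ij}\to0$ weakly, $\ip{P_{X^{1/2}v_j}\eta}{\eta}\to0$, while $\liminf_j\ip{P_{X^{-1/2}u_j}\eta}{\eta}>0$. This contradicts \eqref{eq:harmonic}. So every $\xi_i$, and by density every unit vector, is an eigenvector of $X$. Hence $X=sI$. But then the Karcher equation says $q\log B=(\log s)I$, contrary to the choice of $B$.
\end{proof}

\section{Extension of $\Lambda$ to Banach-Finsler manifolds}
Let $(M,d)$ be a complete metric manifold. Let $\mathcal{P}^1(M)$ be the set of Borel probability measures which are concentrated on a separable set and integrate $d(x,\cdot)$. For $\mu,\nu\in\mathcal{P}^1(M)$ the Wasserstein distance $W_1(\mu,\nu)$ is the infimum of $\int d(a,b)\,d\pi(a,b)$ over all couplings $\pi$ of $\mu$ and $\nu$.

\begin{definition}\label{D:convex}
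A \emph{convex structure} on $M$ is a map $(x,a,t)\mapsto x\#_ta$ from $M\times M\times[0,1]$ to $M$, of class $C^1$ in $(x,t)$ for each $a$, such that $x\#_0a=x\#_tx=x$ and
\begin{equation}\label{eq:convex}
d(x\#_ta,y\#_tb)\leq(1-t)d(x,y)+td(a,b).
\end{equation}
We write $\log_xa:=\frac{d}{dt}\big|_{t=0}\,x\#_ta\in T_xM$.
\end{definition}

On $(\PP,d_\infty)$ the geometric mean is a convex structure, by its monotonicity and homogeneity, and the two meanings of $\log_XA$ agree. In general, in a $K$-bi-Lipschitz chart containing $x$, the definition gives
\begin{gather}
x'\#_ta=x'+t\log_xa+o(t)\qquad\text{as }(x',t)\to(x,0),\text{ for fixed }a,\label{eq:taylor}\\
\|\log_xa-\log_xb\|\leq Kd(a,b),\qquad\|\log_xa\|\leq Kd(x,a).\label{eq:loglip}
\end{gather}

\begin{theorem}\label{T:manifold}
Let $M$ be a complete metric manifold with a convex structure. For every $\mu\in\mathcal{P}^1(M)$ the Bochner integral $\phi_\mu(x):=\int_M\log_xa\,d\mu(a)$ is a dissipative vector field. Hence it has exactly one zero $\Lambda(\mu)$ and generates a unique flow $S^\mu$. For $\mu,\nu\in\mathcal{P}^1(M)$,
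\begin{align}
d(\Lambda(\mu),\Lambda(\nu))&\leq W_1(\mu,\nu),\label{eq:W1}\\
d(S^\mu(t)x,S^\nu(t)y)&\leq e^{-t}d(x,y)+(1-e^{-t})W_1(\mu,\nu).\label{eq:W1flow}
\end{align}
\end{theorem}
\begin{proof}
By \eqref{eq:loglip} and dominated convergence, $\phi_\mu$ is well defined and continuous. From \eqref{eq:convex} and \eqref{eq:taylor} we get
\[
d^\circ(x,y;\log_xa,\log_yb)\leq d(a,b)-d(x,y).
\]
Integrate this against a coupling of $\mu$ and $\nu$. As $d^\circ(x,y;\cdot,\cdot)$ is continuous and sublinear, Jensen's inequality yields
\[
d^\circ(x,y;\phi_\mu(x),\phi_\nu(y))\leq W_1(\mu,\nu)-d(x,y).
\]
For $\nu=\mu$ this is dissipativity, so Theorem~\ref{T:flow} applies. At $x=\Lambda(\mu)$ and $y=\Lambda(\nu)$ the left-hand side vanishes, which gives \eqref{eq:W1}. Finally \eqref{eq:W1flow} follows from \eqref{eq:dini} and Gronwall's inequality.
\end{proof}

Following Neeb \cite{neeb}, consider a smooth Banach manifold with a spray and with norms on its tangent spaces. The norms are assumed to be locally uniformly equivalent to the chart norms and invariant under parallel transport along geodesics. The manifold has \emph{seminegative curvature} if every $d\exp_x(v)$ is invertible and does not decrease norms. It is a \emph{Cartan-Hadamard manifold} if in addition it is connected, simply connected and geodesically complete. By the Cartan-Hadamard theorem of \cite{neeb}, each $\exp_x$ is then a diffeomorphism and the length metric is complete, so it is a complete metric manifold. Bounded symmetric domains in Banach spaces are among the examples in \cite{neeb}.

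\begin{proposition}[cf. \cite{CL,LL07}]\label{P:examples}
Theorem~\ref{T:manifold} applies to
\begin{itemize}
\item[(a)] the cone of positive invertible elements of any unital JB-algebra, with the Thompson metric and $x\#_ta:=Q(x^{1/2})\big((Q(x^{-1/2})a)^t\big)$, where $Q$ is the quadratic representation;
\item[(b)] any Cartan-Hadamard manifold, with $x\#_ta:=\exp_x(t\exp_x^{-1}a)$.
\end{itemize}
\end{proposition}
\begin{proof}
In both cases $\#$ is smooth; in (b) this follows from the inverse function theorem for the map $TM\to M\times M$, $v\in T_xM\mapsto(x,\exp_xv)$. It remains to check \eqref{eq:convex}. In (a) it is the theorem of Lawson and Lim \cite{LL07} that $t\mapsto d(x\#_ta,y\#_tb)$ is convex.

We recall the argument for (b). Parallel transport identifies the tangent spaces along a geodesic $\gamma$ isometrically with one Banach space. Jacobi fields then satisfy $J''=R_{\dot\gamma}J$, where $R_v$ is the bounded operator on $T_xM$ defined by the curvature tensor and $v\in T_xM$. Along $\exp_x(tv)$, the field with $J(0)=0$ and $J'(0)=w$ is
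\[
t\,d\exp_x(tv)w=t\big(w+\tfrac{t^2}{6}R_vw+o(t^2)\big).
\]
Seminegative curvature thus gives $\|w+sR_vw\|\geq\|w\|-o(s)$ as $s\to0+$, for all $v$ and $w$. For an arbitrary Jacobi field it follows that
\[
\|J(t+h)\|+\|J(t-h)\|\geq\|2J(t)+h^2R_{\dot\gamma(t)}J(t)\|-o(h^2)\geq2\|J(t)\|-o(h^2).
\]
By Schwarz's criterion on second symmetric derivatives, $\|J\|$ is convex. Given piecewise $C^1$ curves $x(s)$ from $x$ to $y$ and $a(s)$ from $a$ to $b$, we conclude that $\|\partial_s(x(s)\#_ta(s))\|\leq(1-t)\|x'(s)\|+t\|a'(s)\|$. Integrating in $s$ and taking infima over the curves proves \eqref{eq:convex}.
\end{proof}

\section{Laws of large numbers for $\Lambda$}
Estimate \eqref{eq:W1flow} shows that $W_1(\mu_n,\mu)\to0$ implies $S^{\mu_n}(t)x\to S^\mu(t)x$ uniformly in $x\in M$ and $t\in[0,\infty)$. We turn to discrete time. The \emph{inductive means} \cite{sturm} of a sequence $(a_n)$ are $s_1:=a_1$ and $s_n:=s_{n-1}\#_{1/n}a_n$.

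\begin{theorem}\label{T:pathwise}
Let $M$ be a complete metric manifold with a convex structure and let $\mu\in\mathcal{P}^1(M)$. If $(a_n)$ is any sequence in $M$ such that $\mu_n:=\frac1n\sum_{i=1}^n\delta_{a_i}\to\mu$ in $W_1$, then $s_n\to\Lambda(\mu)$. In particular $s_n\to\Lambda(\mu)$ almost surely for every stationary ergodic sequence with marginal law $\mu$.
\end{theorem}
\begin{proof}
Work in a $K$-bi-Lipschitz chart in which $p:=\Lambda(\mu)$ is the origin, and put $z_n:=\frac1n\sum_{i=1}^n\log_pa_i$. By \eqref{eq:loglip} and $\phi_\mu(p)=0$ we have $\|z_n\|\leq KW_1(\mu_n,\mu)\to0$. For large $n$ we may therefore regard $z_n$ as a point of $M$, and $z_n\to p$. With $\epsilon_n:=n\,d(z_{n-1}\#_{1/n}a_n,z_n)$, inequality \eqref{eq:convex} gives
\begin{equation}\label{eq:telescope}
n\,d(s_n,z_n)\leq(n-1)\,d(s_{n-1},z_{n-1})+\epsilon_n.
\end{equation}
Fix $b\in M$. Since $z_n=z_{n-1}+\frac1n(\log_pa_n-z_{n-1})$, it follows from \eqref{eq:taylor} that
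\[
n(z_{n-1}\#_{1/n}b-z_n)=\log_pb-\log_pa_n+o(1).
\]
By \eqref{eq:convex} and \eqref{eq:loglip},
\[
\epsilon_n\leq d(a_n,b)+n\,d(z_{n-1}\#_{1/n}b,z_n)\leq(1+K^2)\,d(a_n,b)+o(1).
\]
Thus $\epsilon_n\leq(1+K^2)\,d(a_n,F)+o(1)$ for every nonempty finite $F\subset M$. Summing \eqref{eq:telescope} and using that $d(\cdot,F)$ is $1$-Lipschitz, we obtain
\[
\limsup_{n\to\infty}d(s_n,z_n)\leq(1+K^2)\int_Md(a,F)\,d\mu(a).
\]
The right-hand side tends to $0$ as $F$ increases to a countable dense subset of the support of $\mu$. Hence $s_n\to p$.

For a stationary ergodic sequence, apply Birkhoff's theorem to $d(p,\cdot)$ and to a countable convergence determining family of bounded continuous functions on the support. Almost surely $\mu_n\to\mu$ weakly with convergence of first moments, which is $W_1$-convergence \cite[Theorem 6.9]{villani}.
\end{proof}

Without a norm separable range, norm convergence can fail: independent copies of the diagonal operator in Remark~\ref{R:examples} have $\Lambda=I$ and $d_\infty(s_n,I)=1$ almost surely. Strong operator convergence survives, and it is here that the first moment is really needed. Note that $d_\infty(I,A)$ is measurable when $\HH$ is separable.

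\begin{theorem}\label{T:strong}
Let $\HH$ be separable, let $A$ be a random operator, and let $\tau$ be an ergodic measure preserving map of $\Omega$. Let $Y_n$ be the inductive means of $A_n:=A\circ\tau^n$. If \eqref{eq:L1} holds, then almost surely $Y_n^{\pm1}\to\Lambda(A)^{\pm1}$ in the strong operator topology. Conversely, if the $A_n$ are independent and both $Y_n$ and $Y_n^{-1}$ converge strongly almost surely, then \eqref{eq:L1} holds.
\end{theorem}
\begin{proof}
Let $m:=\int d_\infty(I,A)\,d\mu<\infty$. By \eqref{eq:convex}, $d_\infty(I,Y_n)\leq\frac1n\sum_{i\leq n}d_\infty(I,A_i)$, so the sequences $Y_n^{\pm1}$ are almost surely bounded. Choose increasing finite dimensional subspaces $\HH_k$ with dense union, and write $T^{(k)}$ for the compression of $T$ to $\HH_k$. Compression does not increase $d_\infty$. Hence $X_k:=\Lambda(A^{(k)})$ exists, and $e^{-m}I\leq X_k\leq e^mI$ by \eqref{eq:residual}. By Proposition~\ref{P:KA} and induction, $Y_n^{(k)}$ is at most the $n$th inductive mean of the $A_i^{(k)}$. So Theorem~\ref{T:pathwise} gives, almost surely,
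\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\ip{Y_n\xi}{\xi}\leq\ip{X_k\xi}{\xi}\qquad\text{for all }k\text{ and all }\xi\in\HH_k.
\end{equation}

A subsequence of $X_k\oplus I$ converges weakly to some $Z\in\PP$. For $j\leq k$, Lemma~\ref{L:log}(iii) gives $\phi_{A^{(j)}}(X_k^{(j)})\geq0$. As $\HH_j$ is finite dimensional, we may pass to the limit in $k$ and get $\phi_{A^{(j)}}(Z^{(j)})\geq0$. Products and continuous functional calculus are strongly continuous on bounded sets, so $(\log_{Z^{(j)}}A^{(j)})\oplus0\to\log_ZA$ strongly at each point of $\Omega$. The norms are at most $\|Z\|d_\infty(Z,A)$. By dominated convergence $\phi_A(Z)\geq0$, and Proposition~\ref{P:comparison} shows that $Z\leq\Lambda(A)$.

From \eqref{eq:limsup} and boundedness we now get $\limsup_n\ip{Y_n\xi}{\xi}\leq\ip{\Lambda(A)\xi}{\xi}$ for all $\xi\in\HH$. The same applies to $A^{-1}$, whose inductive means are $Y_n^{-1}$. For $T_n:=\Lambda(A)^{-1/2}Y_n\Lambda(A)^{-1/2}$ it follows that
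\[
\|(T_n^{1/2}-T_n^{-1/2})\xi\|^2=\ip{(T_n+T_n^{-1}-2I)\xi}{\xi}\to0.
\]
Multiplying by the bounded sequences $T_n^{\pm1/2}$ shows that $T_n^{\pm1}\to I$ strongly.

For the converse, the uniform boundedness principle gives $\sup_nd_\infty(I,Y_n)<\infty$ almost surely. Since $d_\infty(Y_{n-1},A_n)=n\,d_\infty(Y_{n-1},Y_n)$, we get $d_\infty(I,A_n)=O(n)$ almost surely. The second Borel-Cantelli lemma then implies \eqref{eq:L1}.
\end{proof}

The proof of Theorem~\ref{T:pathwise} uses the differentiable structure, and we have not been able to remove it.

\begin{problem}
In a complete Busemann convex metric space, do the inductive means of a sequence converge whenever its empirical measures converge in $W_1$?
\end{problem}

\end{document}
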